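\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\pl}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\KK}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Which Gel'fand--Dickey kernels give gap probabilities?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Airy and Pearcey kernels begin a family of double contour integrals attached to the $p$-reduced KP hierarchy. Each member is specified by a real polynomial of degree $p+1$ and two contours. For all $p$, all polynomials and all contours, we determine which of these kernels define point processes: only the Hermitian higher Airy kernels and the Pearcey kernel do. In particular, the higher Pearcey kernels have negative correlation functions, and the quintic kernel of Adler, Ferrari and van Moerbeke yields a probability only when it reduces to a higher Airy kernel. The proof converts positivity into a bound on the non-real zeros of wave functions and carries this bound along the second KP flow.
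\end{abstract}

\tableofcontents

\section{Introduction}

We determine which of the kernels
\begin{equation}\label{K}
K(x,y)=\frac1{(2\pi\ii)^2}\int_{\Gamma^+}du\int_{\Gamma^-}dv\,
\frac{e^{-V(u)+xu}}{e^{-V(v)+yv}}\,\frac1{u-v},
\end{equation}
with $V$ a real polynomial of degree $p+1\ge3$, are correlation kernels of point processes on $\R$. Adler, Cafasso and van Moerbeke \cite{ACvM} expressed these kernels through wave functions of the $p$-reduced (Gel'fand--Dickey) KP hierarchy, and derived nonlinear PDEs for $\det(I-K\mathbf 1_E)$ for every $p$. They asked whether the kernels with $p\ge4$ also have a meaning in random matrix theory. We show that, apart from one known Hermitian family, they describe no random point configuration at all.

The cases $p=2$ and $p=3$ contain the Airy and Pearcey kernels. These govern non-intersecting Brownian motions near an edge and near a cusp, where the density vanishes like $|x|^{1/2}$ and $|x|^{1/3}$. For even $p$ and odd $V$ there is a Hermitian \emph{higher Airy kernel}, with density of order $|x|^{1/p}$ on one side. It arises for momenta of trapped fermions \cite{LMS} and for random partitions \cite{BBW}, and it defines a point process \cite{CCG}.

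Higher cusps were proposed by Br\'ezin and Hikami \cite{BH}, who obtained \emph{higher Pearcey kernels} from a Gaussian matrix model whose external source has complex eigenvalues. Tracy and Widom \cite{TW} derived multi-time versions from Brownian motions with complex end points. Kimura and Zahabi \cite{KZ} obtained them for all odd $p$ from Schur measures and studied their Fredholm determinants as gap probabilities. None of these derivations guarantees positivity of the limit.

Another example is the \emph{quintic kernel}, with $p=4$. Adler, Ferrari and van Moerbeke \cite{AFvM} conjectured that, for suitable contours, it describes two Pearcey cusps that touch. They left open whether its Fredholm determinant is a probability. Numerical tests by Bornemann and Wechslberger, reported in \cite{AFvM}, ruled out one choice of contours, while other choices had positive density.

We now fix notation. Let $p\ge2$ and
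\begin{equation}\label{V}
V(u)=\ve\,\frac{u^{p+1}}{p+1}+\sum_{j=1}^{p-1}\theta_ju^j,\qquad \ve=\pm1,\quad\theta_j\in\R .
\end{equation}
Put $\omega=e^{\pi\ii/(p+1)}$. For $-p\le k\le p+1$, let $R_k=\omega^k\R_+$, oriented outwards. The \emph{level} of $R_k$ is $|k|$. The ray is a \emph{valley} if $(-1)^k=\ve$, and a \emph{hill} otherwise. The contours in \eqref{K} are arbitrary non-zero integer combinations
\[
\Gamma^+=\sum_{\rm valleys}a_kR_k,\qquad \Gamma^-=\sum_{\rm hills}b_lR_l,\qquad \sum a_k=\sum b_l=0 .
\]
The contours of \cite{ACvM} are unions of the paths $C_k=R_k-R_{-k}$, and we allow every orientation and multiplicity. We set $C_0=C_{p+1}=0$. The integral \eqref{K} converges absolutely, and it is unchanged if both contours are reversed. Call $K$ \emph{realizable} if
\[
\rho_n(x_1,\dots,x_n)=\det\big(K(x_i,x_j)\big)_{1\le i,j\le n},\qquad n\ge1,
\]
are the correlation functions of a point process on $\R$.

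\begin{theorem}\label{main}
The kernel \eqref{K} is realizable if and only if, up to reversing both contours, one of the following holds.

\smallskip
\noindent\textbf{Case 1 (Airy and higher Airy).} $p$ is even, $V$ is an odd polynomial, and
\[
(\Gamma^+,\Gamma^-)=(C_{p/2},\,C_{p/2+1})\quad\text{or}\quad(C_{p/2+1},\,-C_{p/2}),
\]
according to which of the two levels is a valley.

\smallskip
\noindent\textbf{Case 2 (Pearcey).} $p=3$, and $(\Gamma^+,\Gamma^-)$ is $(C_2,\,C_3-C_1)$ if $\ve=1$, or $(C_1-C_3,\,C_2)$ if $\ve=-1$.
\end{theorem}

Most contours are excluded by the first three correlation functions. These tests leave the \emph{cusp kernels}
\begin{equation}\label{cusp}
\Gamma^+=C_k,\qquad\Gamma^-=C_{k+1}-C_{k-1},\qquad 2\le k\le p-1,\quad \ve=(-1)^k .
\end{equation}
A cusp kernel has density of order $|x|^{1/p}$ at both ends of $\R$, and it converges locally to the sine kernel there. The main part of the paper proves that it nevertheless fails to be positive.

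\begin{theorem}\label{neg}
Let $p\ge4$. For every cusp kernel \eqref{cusp} there are $n\ge1$ and real $x_1,\dots,x_n$ with $\rho_n(x_1,\dots,x_n)<0$. In particular, no positive multiple of it is realizable.
\end{theorem}

\begin{corollary}\label{cor}
Outside Cases 1 and 2, no point process has gap probabilities $\det(I-K\mathbf 1_E)$ for all finite unions $E$ of bounded intervals. Moreover, no sequence of point processes has correlation measures converging vaguely to the measures $\rho_n\,dx$.
\end{corollary}

Thus, for odd $p\ge5$, no choice of contours gives a scaling limit of random matrices, and the higher Pearcey point processes do not exist. For the quintic kernel, $V(u)=-\frac25u^5+\frac{\theta}{3}u^3+\theta'u^2$, which is of the form \eqref{V} after rescaling $u$. Its determinant is a gap probability only if $\theta'=0$ and the contours are those of Case 1. That process has finitely many points on a half-line, so it cannot describe two touching cusps. The corollary also bears on the proposal in \cite{ACvM} to identify \eqref{K} with the $(p,1)$-kernels of two-matrix models (see \cite{BE}). Outside Cases 1 and 2, such an identification requires weights that are not positive.

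The sufficiency in Theorem \ref{main} is known. The necessity, and Theorem \ref{neg}, are to our knowledge new. Our main tool is the wave function $\vp$ of the kernel, which plays the role of an average characteristic polynomial, together with a companion $\chi$, which plays the role of the average of its reciprocal. Section 2 reduces Theorem \ref{main} to Theorem \ref{neg}. In Section 3 we show that, if all $\rho_n\ge0$, then a real polynomial $P$ of degree $2m$ in $\pl$ creates at most $m$ zeros of $\vp$ or $\chi$ in the upper half-plane $\C_+$. In Section 4 we choose $P$ so that $m$ zeros lie far away, while near the origin $P(\pl)$ acts as the flow $V\mapsto V-su^2$. The flow can then create no zeros in $\C_+$, and we show that this is impossible for $p\ge4$. The appendix constructs the steepest descent paths used in Section 2.

Two ideas come from earlier work. Lemma \ref{tilt} is modelled on the determinantal formulas for averaged ratios of characteristic polynomials \cite{FS,BOS,ASW,BL}; see also \cite{BC} for rational perturbations of these kernels. The last step is modelled on Newman's classification \cite{N} of the even measures whose Fourier transforms keep only real zeros under all Gaussian reweightings. There too the exponent is at most quartic. For even $V$ and $\Gamma^+=\ii\R$, our Proposition \ref{zero} for $\vp$ follows from his theorem. The flow is really needed: P\'olya proved that $\int e^{-t^{2q}+\ii xt}dt$ has only real zeros for every positive integer $q$ (see \cite{NW}).

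The following questions remain open.
\begin{enumerate}
\item The kernels of \cite{ACvM} may carry an extra factor $((u-w)/(v-w))^n$, corresponding to rational reductions of KP. We treat only the Gel'fand--Dickey case $n=0$.
\item Our proof gives no bound on the smallest $n$ for which $\rho_n$ takes a negative value.
\item It would be interesting to have such a classification for the $(p,q)$-kernels with $q>1$, whose wave functions are not explicit.
\end{enumerate}

\section{Wave functions and the kernel at infinity}

\subsection{Identities and asymptotics}

Define
\[
\vp(x)=\frac1{2\pi\ii}\int_{\Gamma^+}e^{-V(u)+xu}du,\qquad
\psi(y)=\frac1{2\pi\ii}\int_{\Gamma^-}e^{V(v)-yv}dv .
\]
They satisfy $V'(\pl)\vp=x\vp$, $V'(-\pl)\psi=y\psi$ and
\begin{equation}\label{diag}
(\pl_x+\pl_y)K(x,y)=\vp(x)\psi(y).
\end{equation}
Exchanging $u$ and $v$ gives the symmetry
\begin{equation}\label{sym}
K[V;\Gamma^+,\Gamma^-](x,y)=K[-V;\Gamma^-,-\Gamma^+](-y,-x),
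\end{equation}
which preserves realizability and the list in Theorem \ref{main}. Write
\[
\frac{V'(u)-V'(v)}{u-v}=\sum_{r+m\le p-1}d_{r+m}u^rv^m,\qquad d_{p-1}=\ve,
\]
and put
\begin{equation}\label{B}
B_\psi(x,y)=\sum_{r+m\le p-1}d_{r+m}\,\vp^{(r)}(x)\,(-\pl)^m\psi(y).
\end{equation}

\begin{lemma}\label{CD}
The number $\kappa=B_\psi(x,x)$ does not depend on $x$, and
\[
(x-y)K(x,y)=B_\psi(x,y)-\kappa .
\]
If $\Gamma^+=aC_k$, then $\kappa=\frac a{2\pi\ii}\sum_{|l|>k}b_l$.
\end{lemma}

\begin{proof}
Applying $\pl_u+\pl_v$ to the integrand of \eqref{K} multiplies it by $x-y-V'(u)+V'(v)$. Integrate over $R_k\times R_l$ with the corner $|u|+|v|<\delta$ removed. The boundary terms on $u=0$ and on $v=0$ cancel in the sum, since $\sum a_k=\sum b_l=0$. As $\delta\to0$, the corner contributes
\[
-\int_0^1\frac{(\omega^k+\omega^l)\,dt}{(1-t)\omega^k-t\omega^l}=\operatorname{Log}(-\omega^{l-k}).
\]
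This proves the identity, with $\kappa=-(2\pi\ii)^{-2}\sum a_kb_l\operatorname{Log}(-\omega^{l-k})$. Finally, $\operatorname{Log}(-\omega^{l-k})-\operatorname{Log}(-\omega^{l+k})$ equals $-2\pi\ii k/(p+1)$ for $|l|>k$, and exceeds this by $2\pi\ii$ for $|l|<k$.
\end{proof}

Put $\nu=\frac{p-1}{2p}$ and $\sigma_q=e^{\pi\ii q/p}$. For large real $x$ and $\ve(-1)^q=\operatorname{sign}x$, let $u_q(x)\sim|x|^{1/p}\sigma_q$ be the corresponding root of $V'(u)=x$. Set $\Theta_q=xu_q-V(u_q)$, so that $\Theta_q'=u_q$. A sum over $q=\pm j$ has a single term when $j=0$ or $j=p$.

Let $k_1\le k_2$ be the extreme levels occurring in $\Gamma^+$, and $l_1\le l_2$ those occurring in $\Gamma^-$. Define
\begin{equation}\label{jj}
(j,j')=(k_1,\;l_2-1)\ \text{ at }+\infty,\qquad (j,j')=(k_2-1,\;l_1)\ \text{ at }-\infty .
\end{equation}

\begin{lemma}\label{real}
At either end of $\R$, for every $r\ge0$,
\begin{align*}
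\vp^{(r)}(x)&=|x|^{-\nu}\sum_{q=\pm j}u_q^r\,e^{\Theta_q}\,(\alpha_q+o(1)),\\
(-\pl)^r\psi(x)&=|x|^{-\nu}\sum_{q=\pm j'}u_q^r\,e^{-\Theta_q}\,(\beta_q+o(1)).
\end{align*}
The $\alpha_q$ are not all zero, nor are the $\beta_q$. If $0<j<p$, then $\alpha_{\pm j}$ is $a_{\pm k}$ times a non-zero constant independent of the contours, where $k$ is the level of $\Gamma^+$ used in \eqref{jj}. The same holds for $\beta_{\pm j'}$ and the coefficients of $\Gamma^-$.
\end{lemma}

The proof is in the appendix. We next look at $K$ on the scale $1/\ell$, where $\ell=|X|^{1/p}$, around a point $X\to\pm\infty$.

\begin{lemma}\label{local}
Let $x=X+s/\ell$ and $y=X+t/\ell$, with $s,t$ bounded.

(i) If $j\ne j'$, put $M(X)=\exp\re(\Theta_j-\Theta_{j'})(X)$. Then
\[
|X|\,K(x,y)=\sum_{q=\pm j}\ \sum_{q'=\pm j'}\frac{\alpha_q\beta_{q'}}{\sigma_q-\sigma_{q'}}\,e^{\Theta_q(x)-\Theta_{q'}(y)}+o(M(X)).
\]

(ii) If $j=j'$, then $\ell^{-1}K(x,y)\to S(s-t)$ uniformly, where
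\[
S(r)=\frac1r\Big(\sum_{q=\pm j}c_qe^{\sigma_qr}-\kappa\Big),\qquad c_q=\ve p\,\sigma_q^{p-1}\alpha_q\beta_q,\qquad\sum c_q=\kappa .
\]
\end{lemma}

\begin{proof}
(i) Here $\log M$ is asymptotic to a non-zero multiple of $|X|^{1+1/p}$. Insert Lemma \ref{real} into \eqref{diag} and integrate by parts along a line $x-y=\text{const}$. If $M\to\infty$, integrate from a fixed point. If $M\to0$, integrate from infinity. In this case $B_\psi$ and its derivatives tend to $0$ along the line, so $\kappa=0$ and $K$ tends to $0$ as well.

(ii) Insert Lemma \ref{real} into \eqref{B}. The terms with $q\ne q'$ vanish in the limit, since $\sum_{r+m=p-1}\sigma_q^r\sigma_{q'}^m=0$. Hence $B_\psi(x,y)\to\sum c_qe^{\sigma_q(s-t)}$, together with its first derivatives in $s,t$. Now apply Lemma \ref{CD}.
\end{proof}

\subsection{Reduction to the cusp kernels}

A realizable kernel has the following three properties.
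\begin{itemize}
\item[(P1)] $\rho_n\ge0$ for all $n$.
\item[(P2)] The covariance form
\[
\int f(x)g(x)K(x,x)\,dx-\iint f(x)g(y)K(x,y)K(y,x)\,dx\,dy
\]
is non-negative on bounded real functions of compact support.
\item[(P3)] $\int_{I^3}\rho_3\ge\big(\int_I\rho_1-2\big)_+^3$ for every bounded interval $I$.
\end{itemize}
The last follows from $N(N-1)(N-2)\ge(N-2)_+^3$ for integers $N\ge0$, and Jensen's inequality.

\begin{proposition}\label{red}
Suppose $K$ satisfies (P1)--(P3). Then, up to \eqref{sym} and reversal of both contours, $K$ is in Case 1 or is a cusp kernel \eqref{cusp}.
\end{proposition}

\begin{proof}
\emph{Step 1: the levels.} Suppose $M\to\infty$ at one end. Take a sequence of points $X$ along which the phases $e^{\ii\im\Theta_q(X)}$ converge. By Lemma \ref{local}(i), the kernel $|X|K(x,y)/M(X)$ converges to a kernel $T(s,t)$ of rank at most $2$. The derivative of $T(s,s)$ is a product of two non-zero exponential sums, so $\int_JT(s,s)\,ds\ne0$ for some interval $J$. Put $I=X+J/\ell$ and $\Lambda=M/(|X|\ell)\to\infty$. Then $\int_I\rho_1$ has exact order $\Lambda$, while $\int_{I^3}\rho_3=o(\Lambda^3)$. This contradicts (P1) or (P3).

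Therefore $j\ge j'$ at $+\infty$ and $j\le j'$ at $-\infty$, that is,
\[
k_1\ge l_2-1,\qquad k_2\le l_1+1 .
\]
Adding gives $(k_2-k_1)+(l_2-l_1)\le2$. Both differences are even, so one vanishes. By \eqref{sym} we may assume that $\Gamma^+=aC_k$ with $1\le k\le p$. Then $\Gamma^-$ uses only the levels $k\pm1$.

\emph{Step 2: $\kappa=0$.} If $\kappa\ne0$, both levels $k\pm1$ occur, by Lemma \ref{CD}. So $j=j'=k$ at $+\infty$ and $j=j'=k-1$ at $-\infty$. At one of the two ends $\re\sigma_j\ne0$, and there
\[
r^2S(r)S(-r)=\kappa\sum_qc_q\big(e^{\sigma_qr}+e^{-\sigma_qr}\big)+O(1).
\]
The translation invariant kernel $S(s-t)$ inherits (P2). By the Cauchy--Schwarz inequality, the covariance of $f$ and $f(\cdot-r)$ is bounded in $r$. For the indicator $f$ of a short interval, the last display shows that this covariance is unbounded. Hence $\kappa=0$, and
\[
\Gamma^-=b_+C_{k+1}-b_-C_{k-1},
\]
where we put $b_+=0$ if $k=p$, and $b_-=0$ if $k=1$.

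\emph{Step 3: the multiplicities.} By Lemma \ref{real}, the constants $c_{\pm k}$ at $+\infty$ are proportional to $ab_{\pm(k+1)}$. The constants $c_{\pm(k-1)}$ at $-\infty$ are proportional to $ab_{\pm(k-1)}$. The factors are found from $\sum c_q=\kappa$, by taking $\Gamma^-=R_{k+1}-R_{k-1}$ and its conjugate, for which $\kappa=a/(2\pi\ii)$. Consequently, if $\gamma=ab_\pm\neq0$, the limit at $\pm\infty$ is
\[
S(r)=\gamma\,e^{r\cos\vartheta}\,\frac{\sin(r\sin\vartheta)}{\pi r},\qquad\vartheta=\frac{\pi j}p\in(0,\pi).
\]
By (P1), $\gamma\ge0$. The variance for an interval of length $L$ is $\gamma(1-\gamma)\pi^{-1}L\sin\vartheta+o(L)$, so $\gamma\le1$. Thus $ab_\pm\in\{0,1\}$, and we may take $a=1$. If $b_+=b_-=1$, we have a cusp kernel.

\emph{Step 4: one-sided kernels.} It remains to treat $\Gamma^-=C_{k+1}$ and $\Gamma^-=-C_{k-1}$. Let $c$ and $c+1$ be the levels of the two contours. At one end of $\R$ we have $\{j,j'\}=\{c-1,c+1\}$. Put $A=\im\Theta_j$ and $A'=\im\Theta_{j'}$. By Lemma \ref{local}(i), the function
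\[
T(x)=|x|K(x,x)/M(x)
\]
is, up to $o(1)$, a combination of the exponentials $e^{\ii(\pm A\pm A')}$ with non-zero constant coefficients. If $A$ and $A'$ both vanish, then $p=2$ and we are in Case 1. Otherwise $A+A'$, and each of $A,A'$ that does not vanish identically, has exact order $|x|^{1+1/p}$. So does $A-A'$, unless $2c=p$.

Suppose that $2c=p$ and $V$ is not odd, and let $\theta_mu^m$ be its highest even term, so that $2\le m\le p-2$. For the odd part of $V$ we have $\Theta_{j'}=-\overline{\Theta_j}$. The even part changes $\Theta_q$ by $-\theta_mu_q^m(1+o(1))$. Hence
\[
A-A'\sim\pm2\theta_m\sin(\pi m/p)\,|x|^{m/p}.
\]

So, outside Case 1, each phase that occurs in $T$, and each difference of two distinct such phases, is a convergent Puiseux series with positive leading exponent. Integration by parts shows that the mean of $T$ between $X$ and $2X$ tends to $0$, while the mean of $|T|^2$ has a positive limit. This is impossible for a bounded function $T\ge0$.
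\end{proof}

\section{Cusp kernels, multiplicative functionals and zeros}

In this section and the next, $p\ge4$ and $K$ is a cusp kernel \eqref{cusp}. Then $\vp$ and $K$ are real on the real axis.

\subsection{The wave functions in a half-plane}

Let $H=R_{-k-1}-R_{-k+1}$, and define $\chi$ on $\C\setminus\R$ by
\[
\chi(w)=\int_He^{V(v)-wv}dv\quad(w\in\C_+),\qquad\chi(\bar w)=\overline{\chi(w)} .
\]
Each half of $\chi$ extends to an entire function. Since $\Gamma^-=\overline H-H$, we have $2\pi\ii\,\psi(y)=\chi(y-\ii0)-\chi(y+\ii0)$. Define $B_\chi$ as in \eqref{B}, and put
\[
\KK(z,w)=\frac{B_\chi(z,w)}{z-w}.
\]
Lemma \ref{CD} gives $B_\chi(w,w)=1$ in both half-planes, and
\begin{equation}\label{jump}
K(x,y)=\frac{\KK(x,y-\ii0)-\KK(x,y+\ii0)}{2\pi\ii},\qquad\KK(\bar z,\bar w)=\overline{\KK(z,w)} .
\end{equation}
To treat $2\pi\ii\vp$ and $\chi|_{\C_+}$ together, write
\[
h_\eta(z)=\int_{\gamma_\eta}e^{\eta(zu-V(u))}du,\qquad\eta=\pm1,\quad\gamma_+=C_k,\quad\gamma_-=H .
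\]
For large $z$ in the closed upper half-plane, let $u(z)\sim z^{1/p}e^{-\pi\ii k/p}$ be the root of $V'(u)=z$, and put $\Theta(z)=zu(z)-V(u(z))$. Extend $u$ and $\Theta$ to the lower half-plane by conjugation.

The scaling $z=U^pZ$, $u=U\xi$ leads to the phase $U^{p+1}\eta\Phi_Z(\xi)$, where
\[
\Phi_Z(\xi)=Z\xi-\ve\frac{\xi^{p+1}}{p+1}.
\]
For $Z_0=\omega^k$ it has a saddle at $\zeta_0=\omega^{-k}$, and $\Phi_{Z_0}(\zeta_0t)=t-t^{p+1}/(p+1)$. The contour $\gamma_\eta$ can be chosen with the following property.
\begin{itemize}
\item[(S)] On the contour, $\re\eta\Phi_{Z_0}$ attains its maximum only at the non-degenerate saddle $\zeta_0$, and it is at most $-c|\xi|^{p+1}$ at infinity.
\end{itemize}
For $\eta=1$, take $C_k$ itself. On $R_{-k}$ the real part is $|t|-|t|^{p+1}/(p+1)$, and on $R_k$ it is smaller. For $\eta=-1$, take the steepest descent path
\[
|t|^p=\frac{(p+1)\sin\vartheta}{\sin(p+1)\vartheta},\qquad\vartheta=\arg t,\quad|\vartheta|<\frac\pi{p+1}.
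\]
After a deformation near $\zeta_0$, property (S) persists, with a nearby saddle, for $Z$ in the closure of a small disc $D\subset\C_+$ centred at $Z_0$. It also persists when small terms of lower degree in $\xi$ are added to the phase.

\begin{lemma}\label{half}
For every $r\ge0$, as $z\to\infty$ in the closed upper half-plane,
\[
h_\eta^{(r)}(z)=O\big(|z|^{r/p-\nu}|e^{\eta\Theta(z)}|\big).
\]
In every closed subsector of the open half-plane,
\[
h_\eta^{(r)}(z)\sim c_\eta\,z^{-\nu}(\eta u(z))^re^{\eta\Theta(z)},\qquad c_\eta\ne0 .
\]
\end{lemma}

\begin{proof}
The bound holds on the real axis by Lemma \ref{real}. The asymptotic formula holds on the ray $R_k$ by (S). The function $h_\eta^{(r)}z^{\nu-r/p}e^{-\eta\Theta}$ has order at most $(p+1)/p$. The ray $R_k$ cuts $\C_+$ into two sectors of opening at most $\frac{p-1}{p+1}\pi<\frac p{p+1}\pi$. So the function is bounded, by the Phragm\'en--Lindel\"of principle. By Montel's theorem, its limit along $R_k$ is attained uniformly in closed subsectors.
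\end{proof}

In particular, as the large variable moves in a closed sector avoiding $\R$,
\begin{equation}\label{one}
\KK(z,w)=O\Big(\Big|\frac{\vp(z)}{u(z)}\Big|\Big)\ \ (w\text{ bounded}),\qquad
\KK(z,w)=O\Big(\Big|\frac{\chi(w)}{u(w)}\Big|\Big)\ \ (z\text{ bounded}).
\end{equation}
If $z$ and $w$ are both large in such sectors, and $|z|$, $|w|$, $|z-w|$ are comparable, then
\begin{equation}\label{two}
\KK(z,w)\sim\frac{\vp(z)\chi(w)}{u(z)-u(w)} .
\end{equation}

\subsection{Positivity and non-real zeros}

The aim of this subsection is the following bound.

\begin{proposition}\label{count}
Assume that $\rho_n\ge0$ for all $n$. Let $2m\ge p$, and let $P\ne0$ be a real polynomial of degree less than $2m$. Then, for both signs $\eta$, the function $P(\eta\pl)h_\eta$ has at most $m-1$ zeros in $\C_+$, counted with multiplicity.
\end{proposition}

The proof uses two lemmas, in both of which we assume $\rho_n\ge0$ for all $n$.

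\begin{lemma}\label{tilt}
Let $\mathcal Z,\mathcal W\subset\C_+$ be disjoint sets of $m$ points each, and suppose that
\[
G(x)=\frac{\prod_{z\in\mathcal Z}(x-z)(x-\bar z)}{\prod_{w\in\mathcal W}(x-w)(x-\bar w)}\ge1\quad\text{on }\R .
\]
Then the matrix $\big(\KK(z,w)\big)$, with $z\in\mathcal Z\cup\overline{\mathcal Z}$ and $w\in\mathcal W\cup\overline{\mathcal W}$, is invertible.
\end{lemma}

\begin{proof}
Let $f$ be meromorphic on $\C$, with finitely many poles $w$, all simple and non-real, with residues $c_w$. Suppose that $f(z)=O(|z|^{\nu-1}|e^{\Theta(z)}|)$ at infinity. We claim that
\begin{equation}\label{repro}
\int_\R K(x,y)f(y)\,dy=f(x)-\sum_wc_w\KK(x,w).
\end{equation}
Indent the path above $x$ and use \eqref{jump}. Close the path upwards for the term with $y+\ii0$, and downwards for the other term. By Lemma \ref{half} the integrands are $O(|y|^{2\nu-2})=O(|y|^{-1-1/p})$, so the arcs contribute nothing. The residues give \eqref{repro}.

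Now suppose that $F=\sum c_w\KK(\cdot,w)$ vanishes on $\mathcal Z\cup\overline{\mathcal Z}$. Then $f=F/G$ is entire, and \eqref{repro} applies to both $f$ and $F$. It gives $Kf=f$ and $KF=0$, whence
\begin{equation}\label{hom}
f+K(G-1)f=0 .
\end{equation}

Let $g$ be a smooth function on $\R$ equal to $\re\Theta$ at infinity, and put $\langle x\rangle=1+|x|$. Lemmas \ref{CD} and \ref{half} give
\[
|K(x,y)|\le C\langle x\rangle^\nu\langle y\rangle^\nu e^{g(x)-g(y)} .
\]
For $|x-y|\le1$ they give the stronger bound $C\langle x\rangle^{1/p}e^{g(x)-g(y)}$, using the mean value theorem when $|x-y|\le\langle x\rangle^{-1/p}$. Since $G\ge1$ and $G(\infty)=1$, we have $G-1=O(x^{-2})$. So the measure $(G(x)-1)\langle x\rangle^{2\nu}dx$ is finite. Thus \eqref{hom} is a homogeneous Fredholm equation with a bounded kernel on a finite measure space, for the bounded function $fe^{-g}\langle x\rangle^{-\nu}$. Its Fredholm determinant is
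\[
1+\sum_{n\ge1}\frac1{n!}\int_{\R^n}\rho_n(x_1,\dots,x_n)\prod_{i=1}^n(G(x_i)-1)\,dx\ \ge\ 1 .
\]
Hence $f=0$ and $F=0$. The $c_w$ are the residues of $F$, so they vanish.
\end{proof}

The next lemma removes the condition $G\ge1$.

\begin{lemma}\label{free}
Let $\Sigma\subset\C_+$ consist of $m$ points. Neither of the functions
\[
F(z)=\sum_{w\in\Sigma}\big(c_w\KK(z,w)+\bar c_w\KK(z,\bar w)\big),\qquad
F^*(w)=\sum_{z\in\Sigma}\big(c_z\KK(z,w)+\bar c_z\KK(\bar z,w)\big)
\]
can have $m$ simple zeros in $\C_+\setminus\Sigma$.
\end{lemma}

\begin{proof}
Suppose $F$ has $m$ such zeros. Put $w_0=\ii\Lambda$ and $z_0=A+\ii b\Lambda$. Here $b>1$ is fixed below, $A$ lies in a fixed large interval, and $\Lambda\to\infty$. By \eqref{two}, the ratio $|\KK(z_0,\bar w_0)/\KK(z_0,w_0)|$ has a limit less than $1$, because $u(z_0)$ and $u(w_0)$ lie asymptotically on the same non-real ray. So there is a unique $c_0\in\C$, continuous in $A$, such that
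\[
F_\Lambda=F+c_0\KK(\cdot,w_0)+\bar c_0\KK(\cdot,\bar w_0)
\]
vanishes at $z_0$. By \eqref{one} and \eqref{two}, $c_0=O(1/|\chi(w_0)|)$. By \eqref{one} again, $F_\Lambda-F=O(\Lambda^{-1/p})$ on compact sets. Thus $F_\Lambda$ has $m$ simple zeros close to those of $F$, and they depend continuously on $A$. Let $\mathcal Z$ consist of these zeros and $z_0$, and let $\mathcal W=\Sigma\cup\{w_0\}$. Since $F_\Lambda$ is real on $\R$ and non-zero, the matrix of Lemma \ref{tilt} is singular.

For $F^*$, add $c_0\KK(z_0,\cdot)+\bar c_0\KK(\bar z_0,\cdot)$ so that the sum vanishes at $w_0$. The same estimates apply. We again get a singular matrix, now with $\mathcal Z=\Sigma\cup\{z_0\}$, and with $\mathcal W$ consisting of $w_0$ and the $m$ perturbed zeros.

It remains to arrange $G\ge1$. By the intermediate value theorem, choose $A$ so that $\sum_{\mathcal Z}\re z=\sum_{\mathcal W}\re w$. Write $G=G_0G_1$, where
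\[
G_0(x)=\frac{(x-A)^2+b^2\Lambda^2}{x^2+\Lambda^2}.
\]
For large $\Lambda$ we have, uniformly, $G_1=1+2A/x+O(x^{-2})$ and $G_1\ge\delta>0$ on $\R$, with $\delta$ independent of $b$. Fix $b$ with $\delta(1+b^2)>4$. For $|x|\le\Lambda$ we have $G_0\ge\frac12(1+b^2)-O(1/\Lambda)$, so $G>1$. For $|x|\ge\Lambda$,
\[
G(x)=1+\big(b^2-1+O(1/\Lambda)\big)\frac{\Lambda^2}{x^2+\Lambda^2}>1 .
\]
This contradicts Lemma \ref{tilt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Consider first $\eta=1$, and suppose that $P(\pl)\vp$ has at least $m$ zeros in $\C_+$. This function is not identically zero, by Lemma \ref{half}. Since $\vp$ solves an equation of order $p$, there is a real polynomial $Q$ of degree less than $p$ such that $Q(\pl)\vp$ does not vanish at the finitely many zeros in question. Replacing $P$ by $P+\tau Q$, with $\tau$ small and real, we may assume that there are $m$ simple zeros.

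For $n\ge0$ and $0\le r<p$, put $e_{np+r}(z)=z^n\vp^{(r)}(z)$. The differential equation gives $zQ(\pl)\vp=(QV'-Q')(\pl)\vp$ for every polynomial $Q$. Hence $e_0,\dots,e_{2m-1}$ span the same space as $\vp,\dots,\vp^{(2m-1)}$.

Expand $1/(z-w)$ in powers of $z/w$ and use \eqref{B} and Lemma \ref{half}. As $w\to\pm\ii\infty$, locally uniformly in $z$,
\[
\frac{\KK(z,w)}{\chi(w)}=-\sum_{q=0}^{2m-1}\frac{\ve^{\lfloor q/p\rfloor}+o(1)}{u(w)^{q+1}}\;e_q(z)+O\big(|u(w)|^{-2m-1}\big),
\]
where the terms $o(1)$ do not depend on $z$. Take $w=\pm\ii(jL)^p$, $j=1,\dots,m$, and let $L\to\infty$. The $2m$ numbers $u(w)/L$ have distinct non-zero limits. Inverting the resulting Vandermonde system, we find for each $q<2m$ a combination of these $\KK(\cdot,w)$ equal to $e_q+O(L^{q-2m})$.

So $P(\pl)\vp$ is a locally uniform limit of such combinations $F$. Replacing $F(z)$ by $\frac12(F(z)+\overline{F(\bar z)})$, we may take them of the form in Lemma \ref{free}. By Hurwitz's theorem, $F$ has $m$ simple zeros in a fixed compact subset of $\C_+$ for large $L$. This contradicts that lemma.

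For $\eta=-1$, expand in powers of $w/z$ instead. Use the functions $w^n(-\pl)^r\chi(w)$, the identity $wQ(-\pl)\chi=(QV'+Q')(-\pl)\chi$, and the combinations $F^*$. The argument is otherwise the same.
\end{proof}

\section{The second KP flow and the proofs of the theorems}

Replacing $V$ by $V-su^2$ turns $h_\eta$ into
\[
h_{\eta,s}(z)=\int_{\gamma_\eta}e^{\eta(zu-V(u)+su^2)}du .
\]
This is the second KP flow, up to a translation and normalization of the wave function \cite{ACvM}. Theorem \ref{neg} follows at once from the next two propositions.

\begin{proposition}\label{flow}
Assume that $\rho_n\ge0$ for all $n$. Then there is a sign $\eta$ such that, for every $s>0$, the function $h_{\eta,s}$ has no zeros in $\C_+$.
\end{proposition}

\begin{proposition}\label{zero}
For each sign $\eta$ there is an $s>0$ such that $h_{\eta,s}$ has a zero in $\C_+$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{flow}]
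Put $\xi_0(Z)=Z^{1/p}e^{-\pi\ii k/p}$. Choose $\zeta\in\xi_0(D)$ with $|\zeta|=1$ and $\re\zeta^2\ne0$, and put $\eta=-\operatorname{sign}\re\zeta^2$. Fix $s>0$. For large $U$, let
\[
m=\Big\lfloor\frac{sU^2}{|\re\zeta^2|}\Big\rfloor,\qquad
P_U(u)=\Big(1-\frac u{U\zeta}\Big)^m\Big(1-\frac u{U\bar\zeta}\Big)^m,
\]
and
\[
g_U(z)=P_U(\eta\pl)h_\eta(z)=\int_{\gamma_\eta}P_U(u)\,e^{\eta(zu-V(u))}du .
\]

\emph{Step 1: $m$ zeros far away.} We claim that, uniformly for $z\in U^p\,\pl D$,
\begin{equation}\label{far}
g_U(z)=P_U(u(z))\,h_\eta(z)\,(1+o(1)).
\end{equation}
Put $u=U\xi$ and use the contours of (S). The saddle $\xi_*=u(z)/U$ stays away from $\zeta$ and $\bar\zeta$, so $|P_U(U\xi_*)|\ge e^{-CU^2}$. Everywhere we have $|P_U(U\xi)|\le e^{CU^2|\xi|}$. Hence the part of the contour outside a small fixed neighbourhood of $\xi_*$ is negligible. Inside that neighbourhood,
\[
P_U(U\xi)=P_U(U\xi_*)\exp\big(O(U^2|\xi-\xi_*|)\big),
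\]
while the Gaussian peak has width $U^{-(p+1)/2}$. Since $p\ge4$, we have $U^{2-(p+1)/2}\to0$, and \eqref{far} follows by dominated convergence.

In the disc $U^pD$, the function $h_\eta$ has no zeros, by Lemma \ref{half}. The function $P_U(u(z))$ has exactly one zero there, of order $m$, at $z=V'(U\zeta)$. By Rouch\'e's theorem, $g_U$ has $m$ zeros in $U^pD$. Since $\deg P_U=2m$, Proposition \ref{count} with $m+1$ in place of $m$ shows that $g_U$ has no other zeros in $\C_+$.

\emph{Step 2: the limit near the origin.} Put $c_U=2m\re\zeta/U=O(U)$. Then $P_U(u)e^{c_Uu}\to e^{\eta su^2}$ pointwise. The inequality $|(1-t)e^t|\le e^{|t|^2/2}$ gives $|P_U(u)e^{c_Uu}|\le e^{C|u|^2}$, uniformly in $U$. By dominated convergence,
\[
g_U(z+\eta c_U)\longrightarrow h_{\eta,s}(z)
\]
locally uniformly. The shift $\eta c_U$ is real and is $o(U^p)$. So by Step 1 the left side has no zeros on any given compact subset of $\C_+$ once $U$ is large. The limit is not identically zero, by Lemma \ref{half} applied to $V-su^2$. Hurwitz's theorem completes the proof.
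\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Suppose that no $h_{\eta,s}$, $s>0$, vanishes in $\C_+$. Fix a small $\delta>0$ and put
\[
s=\delta U^{p-1},\qquad W(\xi)=\ve\frac{\xi^{p+1}}{p+1}-\delta\xi^2 .
\]
The functions $U^{-p-1}\log|h_{\eta,s}(U^pZ)|$ are harmonic in $\C_+$. The integral representation shows that they are locally bounded above, uniformly as $U\to\infty$. By (S), they converge on $D$ to $\re\eta\,(Z\xi(Z)-W(\xi(Z)))$, where $\xi(Z)$ is the root of $W'(\xi)=Z$ close to $\xi_0(Z)$. By Harnack's theorem, a subsequence converges on all of $\C_+$ to a harmonic function. Taking its complex derivative, we see that $\xi(Z)$ extends holomorphically to $\C_+$, with
\begin{equation}\label{alg}
\ve\,\xi^p-2\delta\,\xi=Z .
\end{equation}

For small $\delta$ and $|Z|\ge\frac12$, the roots of \eqref{alg} are simple, and they are close in ratio to the $p$-th roots of $\ve Z$. By continuity, $\xi(Z)\sim\xi_0(Z)$ as $Z\to\infty$ in $\C_+$. Now let $\lambda=e^{-\pi\ii(k-1)/(p-1)}$. Since $\ve=(-1)^k$, we have $\ve\lambda^{p-1}=-1$. So, for $r>0$,
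\[
W'(r\lambda)=-\lambda\,(r^p+2\delta r),\qquad W''(r\lambda)=-(pr^{p-1}+2\delta)\ne0 .
\]
Because $2\le k\le p-1$, the ray $-\lambda\R_+$ lies in $\C_+$, and $\xi_0$ maps it onto $\lambda\R_+$. Therefore $\xi(W'(r\lambda))=r\lambda$ for large $r$, and by continuation for all $r>0$. Letting $r\to0$, we find that $\xi$ agrees near $Z=0$ with the local inverse of $W'$ at the origin:
\begin{equation}\label{taylor}
-\xi(Z)=\frac Z{2\delta}+cZ^p+O(Z^{p+1}),\qquad c\ne0 .
\end{equation}

By \eqref{alg}, $\xi$ takes no real value on $\C_+$. Hence $-\xi$ maps $\C_+$ into itself and has a Nevanlinna representation
\[
-\xi(Z)=\alpha+\beta Z+\int_\R\Big(\frac1{t-Z}-\frac t{1+t^2}\Big)d\mu(t),\qquad\mu\ge0 .
\]
Since $\xi$ is analytic and real on an interval around $0$, the measure $\mu$ vanishes near $0$, and
\[
-\xi'''(0)=6\int t^{-4}\,d\mu(t).
\]
For $p\ge4$ the left side is zero, by \eqref{taylor}. So $\mu=0$ and $\xi$ is linear, which contradicts $c\ne0$.
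\end{proof}

The last step shows why the Pearcey kernel is exceptional. For $p=3$ the term $cZ^3$ in \eqref{taylor} has $c>0$, and no contradiction arises.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $K$ satisfies (P1)--(P3). By Proposition \ref{red} and Theorem \ref{neg}, it is in Case 1 or, up to \eqref{sym}, it is a cusp kernel with $p\le3$. The only such cusp kernel has $p=3$ and $k=2$, which gives Case 2.

Conversely, in Case 1,
\[
K(x,y)=\int_0^\infty\vp(x\pm s)\vp(y\pm s)\,ds,
\]
where $\vp$ is the inverse Fourier transform of the unimodular function $e^{-V(\ii\xi)}$. So $K$ is a locally trace class orthogonal projection. It is realizable by the Macchi--Soshnikov theorem \cite[Theorem 3]{S}; see \cite[Appendix A]{CCG}. In Case 2, up to translation and \eqref{sym}, $K$ is the one-time Pearcey kernel, which is realizable \cite[Section I]{TW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
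Suppose a point process has gap probabilities $\det(I-K\mathbf 1_E)$. Let $I_1,\dots,I_n$ be disjoint intervals of length $d$ in a fixed compact set. By inclusion--exclusion and Hadamard's inequality, the probability that all of them are occupied is
\[
\int_{I_1\times\dots\times I_n}\rho_n+O(d^{n+1}).
\]
Sum over the cells of dyadic partitions and let $d\to0$. By monotone convergence, the support of the process has correlation functions $\rho_n$, so $K$ is realizable.

For the second statement, note that (P1)--(P3) are preserved under vague limits of correlation measures. They are all that was used to prove necessity in Theorem \ref{main}.
\end{proof}

\appendix
\section{Steepest descent paths for Lemma \ref{real}}

The substitutions $u\mapsto-u$ and $V\mapsto-V$ reduce the lemma to the case of $\vp$ as $x\to+\infty$; the first one exchanges the levels $k$ and $p+1-k$. After setting $u=x^{1/p}\xi$, the exponent is $x^{1+1/p}$ times a small lower degree perturbation of
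\[
\Phi(\xi)=\xi-\ve\frac{\xi^{p+1}}{p+1}.
\]
The saddles of $\Phi$ are the $\sigma_q$ with $(-1)^q=\ve$. Their heights
\[
H_q=\re\Phi(\sigma_q)=\frac p{p+1}\cos\frac{\pi q}p
\]
decrease strictly with $|q|$. Let $j=k_1\le p$. By Laplace's method, it is enough to deform $\Gamma^+$ into paths that cross $\sigma_{\pm j}$ with multiplicities $a_{\pm j}$ and otherwise stay in $\{\re\Phi<H_j\}$. When $j=p$, there is a single path through $\sigma_p=-1$. We use the formula
\begin{equation}\label{ray}
\re\Phi(r\sigma_j)=\Big(r-\frac{r^{p+1}}{p+1}\Big)\cos\frac{\pi j}p .
\end{equation}

\emph{Case $2j<p$.} By \eqref{ray}, the ray through $\sigma_j$ has its only maximum at $\sigma_j$, and it ends in the sector of decay around $R_j$. On a valley $R_q$ with $|q|>j$,
\[
\re\Phi=r\cos\frac{\pi q}{p+1}-\frac{r^{p+1}}{p+1}\le\frac p{p+1}\Big(\cos\frac{\pi q}{p+1}\Big)_+<H_j ,
\]
since $|q|/(p+1)>j/p$. So it suffices to rotate $R_{\pm j}$ onto the rays through $\sigma_{\pm j}$.

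\emph{Case $2j\ge p$.} Now $H_j\le0$, and \eqref{ray} shows that $\re\Phi\ge H_j$ on the ray through $\sigma_j$. On the hill $R_{j-1}$,
\[
\re\Phi=\frac{r^{p+1}}{p+1}+r\cos\frac{\pi(j-1)}{p+1}\ge H_j ,
\]
since $(j-1)/(p+1)<j/p$. The same holds on the conjugate rays.

The two paths of steepest descent from $\sigma_j$, continued through any lower saddle, leave on opposite sides of the ray through $\sigma_j$. They cannot meet any of these rays again. One therefore ends in the valley $R_j$, the only valley between $R_{j-1}$ and the ray through $\sigma_j$. The other ends in a valley of level greater than $j$ if $j<p$, and in $R_{-p}$ if $j=p$.

By downward induction on $j$, all valleys of level greater than $j$ can be joined within $\{\re\Phi<H_j\}$. Subtract from $\Gamma^+$ the paths through $\sigma_{\pm j}$, with multiplicities $a_{\pm j}$. What remains involves only those valleys, so it can be deformed into $\{\re\Phi<H_j\}$. This proves the lemma. \qed

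\end{document}
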